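\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\SW}{\mathtt{SW}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\title{Dynamic Pricing for Welfare Maximization, One Price at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller posts prices for $d$ goods to unit-demand buyers from an unknown distribution, and sees only what they buy. Roth, Slivkins, Ullman and Wu proved that she can learn, in polynomial time, randomized prices that respect a bound on the expected sales of each good and nearly maximize welfare. We give a one-page proof. The seller starts at cost, adds a little uniform noise to her prices, and keeps raising the price of any good that sells too fast. A good whose price has been raised stays nearly sold out, and this alone certifies that welfare is nearly optimal. The proof uses no convex optimization or regret analysis, and the only result it cites is Hoeffding's inequality.

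By letting prices fall as well as rise, we also obtain a short proof of their theorem for divisible goods and strongly concave valuations.
\end{abstract}

\section{Introduction}

A store carries $d$ goods and serves customers one at a time. Each good has a known unit cost and can be restocked only so fast. The owner would like her stock to go to the customers who gain most from it, but they never tell her their values. She can only post prices and watch what is bought. Selling at cost would be ideal if stock were plentiful. When it is not, she has to learn how much to mark up each good, and a markup on one good pushes customers toward the others.

As an optimization problem this looks hard: welfare cannot be observed, and it is neither concave nor continuous in the prices. Roth, Slivkins, Ullman and Wu~\cite{RSUW} nevertheless solved it in polynomial time. They rewrite welfare as a concave function of the expected bundle and maximize it by noisy subgradient steps. Each subgradient comes from a second, inner run of gradient descent on a Lagrangian dual. This handles divisible goods with strongly concave valuations. Unit-demand buyers are then reduced to that case by Gumbel price noise, which simulates an entropy regularizer.

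In this paper the seller never tries to optimize welfare. She only tries to clear the market approximately, a goal that she can check from her sales. Welfare then follows from the first welfare theorem.

\subsection{Our Contributions}

We reprove the main result of~\cite{RSUW}, on unit-demand buyers, and its companion on divisible goods. Write $x(p)$ and $\SW(p)$ for the expected bundle sold and the expected welfare, net of production cost, at prices $p$. For a distribution $\cD$ over prices, $x(\cD)$ and $\SW(\cD)$ are the corresponding averages. Given a supply vector $s$, let $\OPT$ be the best welfare of any lottery over allocations whose expected bundle is at most $s$. This is the stronger of the two benchmarks in~\cite{RSUW}, since every feasible pricing induces such a lottery.

\paragraph{Divisible goods.} Here buyers choose from a compact convex set $\cF$ of bundles, such as $[0,1]^d$, and the seller must find a single price vector.

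\begin{theorem}[Divisible goods; {\cite[Theorem 1.1]{RSUW}}]\label{thm:div}
Let the valuations be strongly concave and H\"older continuous on $\cF$, as in Assumptions~\ref{ass:F} and~\ref{ass:v}. Given $s\in\RR_{>0}^d$ and $\alpha,\delta>0$, the seller can find $p\in\RR_+^d$ that, with probability at least $1-\delta$, satisfies
\[ x(p)\le s \qquad\text{and}\qquad \SW(p)\ge\OPT-\alpha, \]
using $\mathrm{poly}(d,\frac1\alpha,\log\frac1\delta)$ rounds and time.
\end{theorem}

\paragraph{Unit-demand buyers and indivisible goods.} Here each buyer takes at most one item and breaks ties arbitrarily. Ties make randomized prices necessary in general~\cite{HMRRV}.

\begin{theorem}[Main theorem; {\cite[Theorem 1.2]{RSUW}}]\label{thm:unit}
Let the buyers be unit-demand, with values in $[0,V]$. Given $s\in\RR_+^d$ and $\alpha,\delta>0$, the seller can find a distribution $\cD$ over $\RR_+^d$ that, with probability at least $1-\delta$, satisfies
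\[ x(\cD)\le s \qquad\text{and}\qquad \SW(\cD)\ge\OPT-\alpha, \]
using $\mathrm{poly}(d,V,\frac1\alpha,\log\frac1\delta)$ rounds and time.
\end{theorem}

The supply constraint holds exactly, and the running time does not depend on $s$, whose coordinates may be tiny or zero. We do not revisit the extension in~\cite{RSUW} to supply that cannot be replenished.

\paragraph{Remark.} Theorem~\ref{thm:div} needs a condition on $\cF$ beyond those listed in~\cite{RSUW}, since otherwise no feasible price need exist (Example~\ref{ex:disc}). The proof there uses two such conditions implicitly. It decreases coordinates of feasible bundles when showing that the optimal value is H\"older continuous, which treats $\cF$ as downward closed. It also starts its search at a bundle lying below $s$ by an inverse-polynomial margin. For our proof either condition alone suffices. Theorem~\ref{thm:unit} is unaffected.

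\subsection{Our Techniques}

Buyers maximize utility, so the welfare lost at prices $p$ above the costs $c$ is at most $\ip{p-c}{s-x(p)}$: the unsold supply, valued at the markups. It therefore suffices to find prices at which \emph{no good is oversold and every marked-up good is nearly sold out}.

For unit-demand buyers the natural way to find such prices is an ascending auction. The price of a good goes up only when the good is in high demand, and later increases in other prices can only send more buyers to it. The one danger is that its own price increase drives too many buyers away at once. Noise removes this danger.

\begin{example}
Take one good with cost $0$ and supply $1/3$, which all buyers value at $1/2$. Demand falls from $1$ to $0$ as the price crosses $1/2$, so no step size is small enough. Now draw the price uniformly from $[q,q+\eps]$. Demand falls linearly as $q$ goes from $1/2-\eps$ to $1/2$, and a step of size $\eps^2$ changes it by at most $\eps$.
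\end{example}

The same bound holds in every dimension, and nothing more is needed for Theorem~\ref{thm:unit}. With divisible goods, strong concavity makes demand stable without noise. But goods may now be complements, so prices must be able to move both ways. The classical market potential bounds the number of moves.

\subsection{Related Work}

Three lines of work bear on ours. First, there are algorithms that optimize from revealed preferences. The two-layer method of~\cite{RSUW} builds on~\cite{RUW}. Ji, Mehta and Telgarsky~\cite{JMT} showed that one dual minimization can replace the two layers. They compute a price vector from exact aggregate demand, with a Lipschitz convex cost in place of a supply constraint, and they set the unit-demand problem aside. Section~\ref{sec:div} shares their idea of working directly with prices. Teng and Wang~\cite{TW} recently learned price distributions from purchase feedback for general, non-identical buyers, with a multiplicative guarantee when budgets are large. They randomize over the iterates of an exponential pricing algorithm, and combine its competitive analysis with a martingale argument. Dual subgradient methods~\cite{AD,Neely} suggest a similar route, through a regret bound, martingale concentration, and a bound on the loss from tightening the supply. Our proof of Theorem~\ref{thm:unit} needs none of these steps.

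Second, ascending auctions and their ``once sold out, always sold out'' invariant are classical~\cite{KC,DGS}. Two descendants are especially close to Section~\ref{sec:unit}. Hsu, Huang, Roth, Roughgarden and Wu~\cite{HHRRW} run such an auction on a fixed set of bidders with noisy bid counts. They hold back some supply to absorb the noise, and finish with an approximate first welfare theorem. (A similar welfare certificate appears in~\cite{TW}.) In semi-discrete optimal transport, the Oliker--Prussner algorithm changes one price at a time, monotonically, and its analysis uses Lipschitz continuity of demand; see~\cite{MT}.

Third, we borrow two standard devices. Smoothing demand by perturbing prices is an idea of~\cite{RSUW}, and we implement it with the overlapping cubes of Kalai and Vempala~\cite{KV}. The potential in Section~\ref{sec:div} is the usual Lyapunov function for t\^atonnement~\cite{Ausubel,PLW}. Our contribution is to observe that these elementary ingredients suffice for the full theorems.

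\subsection{Map of the Paper}

Section~\ref{sec:model} gives the model and two short lemmas. Section~\ref{sec:div} proves Theorem~\ref{thm:div}, with one case deferred to the appendix. Section~\ref{sec:unit} proves the main theorem and can be read directly after Section~\ref{sec:model}. Section~\ref{sec:conc} concludes.

\section{Model and Preliminaries}\label{sec:model}

The seller knows a cost vector $c\in\RR_+^d$ and a supply vector $s\in\RR_+^d$. Bundles lie in a set $\cF\subseteq[0,R]^d$. In each round she posts prices $p\in\RR_+^d$ to a fresh buyer, whose valuation $v\colon\cF\to\RR_+$ is drawn independently from an unknown distribution. As in~\cite{RSUW}, this distribution has finite support, of arbitrary size. She observes only the purchase
\[ x_v(p)\in\arg\max_{x\in\cF}\ \bigl[v(x)-\ip{p}{x}\bigr]. \]
Thus $x(p)=\E[x_v(p)]$ and $\SW(p)=\E[v(x_v(p))-\ip{c}{x_v(p)}]$. A \emph{lottery} is a random bundle $Y\in\cF$, jointly distributed with $v$, and
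\[ \OPT=\sup\bigl\{\E[v(Y)-\ip{c}{Y}] \;:\; \E[Y]\le s\bigr\}. \]
Vector inequalities are coordinatewise, $e_j$ is the $j$-th unit vector, and $\one$ is the all-ones vector. Replacing $s_j$ by $\min\{s_j,R\}$ does not change which prices or lotteries are feasible, so we may assume $s\le R\one$ when convenient. We take $\delta<1$. Arithmetic on reals and drawing a uniform number take unit time.

\subsection{Unsold Supply Bounds the Welfare Loss}

\begin{lemma}\label{lem:welfare}
For all prices $p\ge c$, we have $\OPT-\SW(p)\le\ip{p-c}{s-x(p)}$.
\end{lemma}

\begin{proof}
Let $Y$ be a lottery with $\E[Y]\le s$. The buyer could have bought $Y$, so $v(Y)-\ip{p}{Y}\le v(x_v(p))-\ip{p}{x_v(p)}$. Taking expectations and rearranging,
\[ \E[v(Y)-\ip{c}{Y}]-\SW(p)\le\ip{p-c}{\E[Y]-x(p)}\le\ip{p-c}{s-x(p)}. \qedhere \]
\end{proof}

\subsection{Estimating Demand}

To \emph{estimate} $x(\cD)$, the seller posts independent draws from $\cD$ to $m$ fresh buyers and averages their purchases. A fixed price vector is a special case. Given $\eps>0$, call an estimate \emph{accurate} if every coordinate is off by at most $\eps$.

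\begin{lemma}\label{lem:est}
Suppose that an algorithm makes at most $N$ adaptively chosen estimates, each with $m=\lceil \frac{R^2}{2\eps^2}\ln\frac{2dN}{\delta}\rceil$. Then all of them are accurate with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
Given the past, a coordinate of an estimate is the average of $m$ i.i.d.\ variables in $[0,R]$. By Hoeffding's inequality~\cite{Hoeffding}, it is more than $\eps$ from its mean with probability at most $2e^{-2m\eps^2/R^2}\le\delta/(dN)$. Take a union bound.
\end{proof}

Both of our algorithms use this value of $m$. They run for at most $Nm$ rounds and spend $O(d)$ time per round.

\section{An Algorithm for Divisible Goods}\label{sec:div}

In this section all $s_j$ are positive, and the seller knows the constants in the following assumptions.

\begin{assumption}[Feasible set]\label{ass:F}
The set $\cF\subseteq[0,R]^d$ is nonempty, compact and convex, and one of the following holds.
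\begin{enumerate}
\item[(A)] $\cF$ is downward closed: if $x\in\cF$ and $0\le y\le x$, then $y\in\cF$.
\item[(B)] Some $z\in\cF$ satisfies $z\le s-\xi\one$, for a margin $\xi>0$.
\end{enumerate}
\end{assumption}

\begin{assumption}[Valuations]\label{ass:v}
There are $\sigma,\lambda>0$ and an absolute constant $\beta\in(0,1]$ such that, for every valuation $v$, the function $v(x)+\frac\sigma2\|x\|_2^2$ is concave on $\cF$, and $|v(x)-v(y)|\le\lambda\|x-y\|_1^\beta$ for all $x,y\in\cF$.
\end{assumption}

Valuations need not be monotone. Without loss of generality $\lambda,R\ge1$ and $\sigma,\alpha\le1$. We describe prices by their markups $q=p-c$, and write $f(q)=x(c+q)$.

\subsection{Adjusting Prices}

We begin with the standard fact that strong concavity makes demand Lipschitz.

\begin{lemma}\label{lem:lip}
$\|f(q)-f(q')\|_2\le\|q-q'\|_2/\sigma$.
\end{lemma}

\begin{proof}
Fix $v$, let $x$ and $x'$ be the purchases at markups $q$ and $q'$, and let $h(y)=v(y)-\ip{c+q}{y}$. For $t\in(0,1)$,
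\[ h(x)\ge h((1-t)x+tx')\ge(1-t)h(x)+t\,h(x')+\tfrac\sigma2t(1-t)\|x-x'\|_2^2. \]
Rearranging, dividing by $t$ and letting $t\to0$ gives $h(x)-h(x')\ge\frac\sigma2\|x-x'\|_2^2$. Adding the same inequality with $q$ and $q'$ exchanged gives $\ip{q'-q}{x-x'}\ge\sigma\|x-x'\|_2^2$. Hence $\|x-x'\|_2\le\|q-q'\|_2/\sigma$. Now average over $v$.
\end{proof}

Let $\eta=\sigma\eps$, so that changing one markup by $\eta$ changes each demand by at most $\eps$. Algorithm~\ref{alg:div} takes a starting point $q^0$ and caps $b$, with $0\le q^0\le b$. Their coordinates are multiples of $\eta$, except that caps may be infinite. So $0\le q\le b$ throughout.

\begin{algorithm}[h]
\caption{Price adjustment for divisible goods}\label{alg:div}
Set $q=q^0$, and repeat at most $N$ times:
\begin{enumerate}
\item Compute an estimate $\hat f$ of $f(q)$.
\item If some good $j$ has $q_j<b_j$ and $\hat f_j>s_j-\eps$, raise one such $q_j$ by $\eta$.
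\item Otherwise, if some good $j$ has $q_j>0$ and $\hat f_j<s_j-7\eps$, lower one such $q_j$ by $\eta$.
\item If neither rule applied, output $c+q$ and stop.
\end{enumerate}
\end{algorithm}

We measure progress by the buyers' surplus plus the value of a slightly reduced supply:
\[ \Phi(q)=U(q)+\ip{q}{s-4\eps\one}, \qquad\text{where}\quad U(q)=\E\Bigl[\max_{x\in\cF}\ v(x)-\ip{c+q}{x}\Bigr]. \]

\begin{lemma}\label{lem:adjust}
Suppose that all estimates are accurate. Then every move lowers $\Phi$ by at least $\eta\eps$. If the algorithm outputs $c+q$, then $f_j(q)\le s_j$ whenever $q_j<b_j$, and
\[ \OPT-\SW(c+q)\le\sum_j q_j\min\{s_j,8\eps\}. \]
\end{lemma}

\begin{proof}
Consider a move from $q$ to $q'=q\pm\eta e_j$. A buyer facing $q$ could buy what she buys at $q'$, so $U(q)\ge U(q')+\ip{q'-q}{f(q')}$. Therefore
\[ \Phi(q)-\Phi(q')\ge(q'_j-q_j)\bigl(f_j(q')-s_j+4\eps\bigr). \]
By accuracy and Lemma~\ref{lem:lip}, $|f_j(q')-\hat f_j|\le2\eps$. So $f_j(q')>s_j-3\eps$ if $q_j$ was raised, and $f_j(q')<s_j-5\eps$ if it was lowered. In both cases the right-hand side is at least $\eta\eps$.

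At the output neither rule applies. Thus $q_j<b_j$ implies $f_j(q)\le s_j$, and $q_j>0$ implies $s_j-f_j(q)\le8\eps$. Also $s_j-f_j(q)\le s_j$. Now apply Lemma~\ref{lem:welfare}.
\end{proof}

\subsection{Wrap-up: Choosing the Caps}

It remains to choose caps at which no good can be oversold. The following is the formal version of Theorem~\ref{thm:div}.

\begin{theorem}\label{thm:div-formal}
Under Assumptions~\ref{ass:F} and~\ref{ass:v}, Algorithm~\ref{alg:div} with suitable parameters outputs, with probability at least $1-\delta$, prices $p\ge c$ with $x(p)\le s$ and $\SW(p)\ge\OPT-\alpha$. Its rounds and time are polynomial in $d$, $\frac1\alpha$, $\log\frac1\delta$, $\lambda$, $\frac1\sigma$ and $R$, and in case (B) also in $\frac1\xi$ and $\|c\|_1$.
\end{theorem}

\begin{proof}
We treat case (A) here and case (B) in Appendix~\ref{app}. Assume $s\le R\one$, and set
\[ \eps=\tfrac18\bigl(\tfrac{\alpha}{2\lambda d}\bigr)^{1/\beta}, \qquad N=\lfloor 2\lambda dR/(\eta\eps)\rfloor+1. \]
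Then $Nm$ is polynomial as claimed. Let $b_j$ be the least multiple of $\eta$ exceeding $\lambda s_j^{\beta-1}$, so that $b_j\le\lambda s_j^{\beta-1}+1$, and start at $q^0=b$. By Lemma~\ref{lem:est} we may assume that all estimates are accurate.

\emph{Termination.} Since $0\le q\le b$, we have $U(b)\le U(q)$, and hence
\[ \Phi(b)-\Phi(q)\le\ip{b}{s}\le d(\lambda R^\beta+R)\le2\lambda dR. \]
By Lemma~\ref{lem:adjust} there are fewer than $N$ moves, so the algorithm outputs some $p=c+q$.

\emph{Supply.} By Lemma~\ref{lem:adjust}, only goods with $q_j=b_j$ need checking. Suppose that a buyer took an amount $y>s_j$ of such a good. By (A) she could drop it from her bundle. This would save her at least $b_jy$, and lose her at most $\lambda y^\beta\le\lambda s_j^{\beta-1}y<b_jy$ in value, a contradiction.

\emph{Welfare.} Since $\min\{s_j,8\eps\}\le s_j^{1-\beta}(8\eps)^\beta$, each term of the sum in Lemma~\ref{lem:adjust} is at most $\lambda(8\eps)^\beta+8\eps\le2\lambda(8\eps)^\beta=\alpha/d$.
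\end{proof}

\section{Unit-Demand Buyers: Proof of the Main Theorem}\label{sec:unit}

Now $\cF=\{0,e_1,\dots,e_d\}$ and $R=1$, with $v(0)=0$ and $0\le v(e_j)\le V$. Dividing values, costs, prices and $\alpha$ by $V$, we may assume $V=1$. We also assume $s\le\one$. Let $k=\lceil4d/\alpha\rceil$ and $\eps=1/k$.

\subsection{Perturbing the Prices}

For markups $q\in\RR_+^d$, let $\cD_q$ be the distribution of $c+q+u$, where $u$ is uniform on $[0,\eps]^d$. In this section we write $f(q)=x(\cD_q)$. Each buyer type has ties only when the prices lie on one of finitely many hyperplanes. So ties have probability zero, and the tie-breaking rule does not matter.

\begin{lemma}\label{lem:noise}
Fix $q\in\RR_+^d$ and a good $j$, and let $q'=q+\eps^2e_j$. Then
\begin{enumerate}
\item[(a)] $f_i(q')\ge f_i(q)$ for every good $i\ne j$;
\item[(b)] $f_j(q')\ge f_j(q)-\eps$;
\item[(c)] $f_j(q)=0$ if $q_j=1$.
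\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use the same buyer and the same $u$ at $q$ and $q'$. If $i$ is her unique best choice, it remains so when $j$ becomes more expensive.

(b) The two demands are averages of the same function $p\mapsto x_j(p)\in[0,1]$ over two equal cubes, which share a $1-\eps$ fraction of their volume.

(c) The price of $j$ almost surely exceeds $1$, so buying nothing is better than buying $j$.
\end{proof}

\subsection{Wrap-up: An Ascending Auction}

\begin{algorithm}[h]
\caption{Ascending prices for unit-demand buyers}\label{alg:unit}
Set $q=0$, and repeat:
\begin{enumerate}
\item Compute an estimate $\hat f$ of $f(q)$.
\item If some good $j$ has $q_j<1$ and $\hat f_j>s_j-\eps$, raise one such $q_j$ by $\eps^2$.
\item Otherwise, output $\cD_q$ and stop.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:unit-formal}
Algorithm~\ref{alg:unit} stops within $O(dk^4\log\frac{2dk}{\delta})$ rounds. With probability at least $1-\delta$, its output satisfies $x(\cD_q)\le s$ and $\SW(\cD_q)\ge\OPT-\alpha$.
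\end{theorem}

\begin{proof}
\emph{Termination.} Each markup rises in steps of $1/k^2$ and never exceeds $1$. So there are at most $N=dk^2+1$ estimates and $Nm$ rounds, which is the stated bound. By Lemma~\ref{lem:est} we may assume that all estimates are accurate. Let $q$ be the final markups.

\emph{Supply.} If $q_j=1$, then $f_j(q)=0\le s_j$ by Lemma~\ref{lem:noise}(c). Otherwise the last estimate had $\hat f_j\le s_j-\eps$, so again $f_j(q)\le s_j$.

\emph{Welfare.} Suppose that $q_j>0$, and consider the last time $q_j$ was raised. Just before, the demand $f_j$ exceeded $s_j-2\eps$, by accuracy. Just after, it exceeded $s_j-3\eps$, by Lemma~\ref{lem:noise}(b). All later raises were of other goods, and did not decrease it, by Lemma~\ref{lem:noise}(a). Hence $q_j(s_j-f_j(q))\le3\eps$ for every $j$. Averaging Lemma~\ref{lem:welfare} over $p=c+q+u$ gives
\[ \OPT-\SW(\cD_q)\ \le\ \ip{q}{s-f(q)}+\E\,\ip{u}{s-x(p)}\ \le\ 3d\eps+d\eps\ \le\ \alpha. \qedhere \]
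\end{proof}

In the original units $k=\lceil4dV/\alpha\rceil$, and each round takes $O(d)$ time. This proves Theorem~\ref{thm:unit}.

\section{Conclusions and Open Questions}\label{sec:conc}

To learn nearly optimal prices from purchases, it is enough to compare each good's sales with its supply and adjust one price at a time. Two questions remain. First, we have favored a short proof over a small exponent, and Algorithm~\ref{alg:unit} uses $\widetilde O(d^5V^4/\alpha^4)$ rounds. What is the optimal number, and can it be reached with markups that never fall? Second, Lemma~\ref{lem:welfare} is specific to welfare, so our argument leaves open the question in~\cite{RSUW} about maximizing revenue.

\appendix

\section{Missing Details of Section~\ref{sec:div}}\label{app}

When $\cF$ contains a bundle strictly below the supply, the potential itself keeps the markups bounded, and no caps are needed.

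\begin{proof}[Proof of Theorem~\ref{thm:div-formal} in case (B)]
Take $q^0=0$, all caps infinite, and
\[ W=\lambda dR+R\|c\|_1, \qquad \eps=\frac{\alpha\xi}{16W}\le\frac\xi8, \qquad N=\lfloor W/(\eta\eps)\rfloor+1. \]
Then $Nm$ is polynomial as claimed, and by Lemma~\ref{lem:est} we may assume that all estimates are accurate.

Let $w=\E[v(z)]-\ip{c}{z}$. Every $x\in\cF$ has $v(x)-v(z)\le\lambda(dR)^\beta\le\lambda dR$ and $\ip{c}{z-x}\le R\|c\|_1$. So $\Phi(0)\le w+W$. On the other hand, every buyer can buy $z$, so for all $q\ge0$,
\[ \Phi(q)\ge w+\ip{q}{s-z-4\eps\one}\ge w+\tfrac\xi2\|q\|_1. \]
By Lemma~\ref{lem:adjust}, after $t$ moves we therefore have $t\eta\eps+\frac\xi2\|q\|_1\le W$. Hence there are fewer than $N$ moves, and the output has $\|q\|_1\le2W/\xi$. The same lemma now gives $f(q)\le s$ and a welfare loss of at most $8\eps\|q\|_1\le\alpha$.
\end{proof}

The algorithm of~\cite{RSUW} begins at a bundle satisfying (B) with $\xi=\bigl(\alpha/(4\lambda d^\beta+\sqrt d\,\|c\|_2)\bigr)^{1/\beta}$. So case (B) covers, in polynomial time, every instance on which that algorithm is defined. Finally, (A) and (B) cannot both be dropped, even if a feasible lottery exists.

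\begin{example}\label{ex:disc}
Let $\cF$ be the disc of radius $1$ centered at $(2,2)$, and let $s=(1,2)$. Let $v(x)=\sqrt{x_1}+a\sqrt{x_2}$, with $a$ uniform on $\{1,2\}$. Both valuations are increasing, Lipschitz and strongly concave on $\cF$. The point $s$ is the only point of $\cF$ with $x_1\le1$, so $x(p)\le s$ forces both types to buy exactly $s$. The boundary of $\cF$ has a vertical tangent there, so optimality requires $p_2=a/(2\sqrt2)$. This cannot hold for both values of $a$, and so no price vector is feasible.
\end{example}

\end{document}
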